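\documentclass[12pt]{article}

\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\rp}{r_{\parallel}}
\newcommand{\Dp}{D_{\parallel}}
\newcommand{\unit}{{\rm cm^{-2}\,s^{-1}\,sr^{-1}}}

\begin{document}
\thispagestyle{empty}

\begin{center}
\textbf{\Large Cosmic-ray knee and the minimum flux of secondaries\\
from collisions with dark matter}
\vspace{20pt}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{30pt}

\begin{abstract}
We prove a lower bound on the flux of secondaries that must accompany a
cosmic ray knee caused by collisions with dark matter. It holds for any
cross section, any distribution of targets and sources, and any symmetric
vertical profile of the diffusion coefficient. Propagation enters only
through the grammage. The constant in the bound is optimal in the
galactic plane and within a factor 1.6 of optimal for the sky average.
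For $pp$-like fragmentation and the usual extrapolation of the grammage,
the knee proposed by Masip and Mastromatteo requires about four times the
neutrino flux allowed by IceCube, wherever the dark matter is placed.
A uniform dark disc is excluded without extrapolating the grammage.
\end{abstract}

\newpage

\section{The knee as an absorption feature}

Air shower experiments have long shown that the cosmic ray spectrum
steepens at a few PeV. LHAASO has now isolated the protons, whose index
goes from $-2.51$ to $-3.5$ around $3.3$ PeV \cite{lhaasop}. The usual
reading is that galactic accelerators, or galactic confinement, begin to
fail there.

There is another reading: the protons are accelerated but do not
{\it arrive}. Masip and Mastromatteo \cite{mm} proposed that they break up
on dark matter particles $\chi$ once TeV gravity makes the cross section
large. They converted the missing flux directly into secondaries and found
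photons at the level measured by MILAGRO \cite{milagro}. Barcel\'o, Masip
and Mastromatteo \cite{bmm} then pointed out that a smooth halo is too
dilute. They suggested that the dark matter could be flattened towards the
disc, clumped around the sources, or gathered in clouds that trap the
protons. The scenario is still quoted with this requirement of a dense
target \cite{akl}.

Can the present PeV photon and neutrino data decide the matter? The
comparison is not immediate. Protons diffuse while their secondaries leave
along straight lines, so the two fluxes are not related by the yield
alone. Existing limits on cosmic ray--dark matter collisions, from photons
\cite{gammas} or from energy losses \cite{cnb}, start from a model of the
halo. The most recent one \cite{dltl} folds smooth dark matter profiles
with given cosmic ray distributions and compares the result with LHAASO.
These limits are strong for a smooth halo, and we do not try to improve
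them there. They do not cover the configurations of \cite{bmm}, where
neither density is known at the place where the collisions occur.

Here we show that neither density is needed. The missing flux and the
grammage already fix a minimum brightness of the sky. Comparing the
propagation of charged and neutral particles from the same region is a
familiar idea in studies of annihilating clumps \cite{brun}. What we add is
an inequality valid for all stratified halos at once, and its use to test
the knee.

\section{Propagation in a stratified halo}

How much of a distant source can reach the Earth, if we do not know how
diffusion changes with the height $z$ above the disc? It turns out that a
single integral of the diffusion coefficient sets the limit.

We take a halo $|z|<H$ with absorbing boundaries and the Earth at the
origin. At each energy the vertical and horizontal diffusion coefficients,
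$D_z(z)$ and $\Dp(z)$, are even functions bounded between positive
constants, with $\Dp\ge D_z$. They are otherwise arbitrary. This includes
the uniform slab, two-zone models, and faster diffusion parallel to the
disc. The Green function solves
\beq
-\partial_z(D_z\partial_zG)-\Dp\nabla_\parallel^2G=\delta^3({\bf x})\;.
\eeq
The operator is symmetric, so $G({\bf x})$ is also the density produced at
the Earth by a unit source at ${\bf x}$. We write $\rp=r\cos b$ and
$z=r\sin b$, with $b$ the galactic latitude, and define
\beq
R=\int_0^H{\dd z\over D_z}\;,\qquad X={\mu c R\over 2}\;.
\label{X}
\eeq
A unit source spread uniformly over the plane gives a density $R/2$ at
$z=0$. For a thin gas disc of surface density $\mu$, the quantity $X$ is
therefore the {\it grammage} measured by the boron to carbon ratio, whatever
the profile \cite{slab}.

We will prove that
\beq
4\pi r^2\,G({\bf x})\le w(b)\,R\;,\qquad
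w(b)=w_0^{\cos^2b}\left({w_1\over\sin^2b}\right)^{\sin^2b},
\label{green}
\eeq
where
\beq
w_0=\max_{x>0}\,x^2K_0(x)\simeq0.4815\;,\qquad
w_1={\pi^2\over12}-{\ln^22\over2}\simeq0.5822\;.
\eeq
The first maximum is at $x_*\simeq1.55$. The weight $w$ is largest at
$\sin^2b=w_1/(ew_0)$, and so
\beq
w(b)\le w_0\,e^{w_1/(ew_0)}<\kappa\equiv0.76\;.
\eeq
We bound $G$ horizontally, then vertically, and then interpolate. By
symmetry we may take $z\ge0$. Let $R_1$ and $R_2$ be the parts of the
integral $R$ that lie below and above $z$.

{\it (i) Horizontal decay.} Let $\phi_n$ be the eigenfunctions of
$-(D_z\phi')'=k_n^2\Dp\phi$ with $\phi(\pm H)=0$, orthonormal with weight
$\Dp$. For $\rp>0$,
\beq
G(\rp,z)={1\over2\pi}\sum_n\phi_n(0)\phi_n(z)K_0(k_n\rp)\;,
\label{modes}
\eeq
and only even modes contribute. The sum
$\sum_{\rm even}\phi_n(z)\phi_n(z')/k_n^2$ is the one-dimensional density
due to two plane sources of strength $1/2$ at $\pm z'$. A current $1/2$
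flows from each of them to the nearest boundary, so
\beq
\sum_{\rm even}{\phi_n(z)^2\over k_n^2}={R_2\over2}\;,\qquad
\sum_{\rm even}{\phi_n(0)^2\over k_n^2}={R\over2}\;.
\eeq
Inserting $K_0(x)\le w_0/x^2$ in (\ref{modes}) and using the
Cauchy--Schwarz inequality we get
\beq
4\pi\rp^2\,G(\rp,z)\le w_0\sqrt{RR_2}\le w_0R\;.
\label{hor}
\eeq

{\it (ii) Vertical decay.} The Fourier transform of $G$ along the plane is
$T(k)/2$, with $T=\psi(z)/j(0)$ and
\beq
\psi'=-{j\over D_z}\;,\qquad j'=-k^2\Dp\psi\;,\qquad
\psi(H)=0\;,\quad j(H)>0\;.
\eeq
Integrating inwards from $H$ shows that $\psi$ and $j$ are positive and
decrease with height. The first equation then gives
\beq
\psi(z)\le R_2\,j(z)\;,\qquad \psi(0)\le\psi(z)+R_1\,j(0)\;.
\eeq
In addition, as in Agmon's decay estimates \cite{agmon}, the product obeys
\beq
(\psi j)'=-{j^2\over D_z}-k^2\Dp\psi^2
\le-2k\sqrt{\Dp\over D_z}\;\psi j\le-2k\,\psi j\;.
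\eeq
Together these imply
$\psi(z)^2\le R_2\,\psi(z)j(z)\le R_2\,e^{-2kz}\psi(0)j(0)$, and hence
\beq
T^2\le e^{-2kz}R_2\,(R_1+T)\le e^{-2kz}\left({R+T\over2}\right)^2 .
\eeq
Thus $T\le R/(2e^{kz}-1)$, and the profile has dropped out. For $z>0$ the
inverse transform on the axis gives
\beq
4\pi z^2\,G(0,z)=z^2\!\int_0^\infty\!\dd k\,k\,T
\le R\int_0^\infty\!{u\,\dd u\over2e^u-1}
=R\sum_{m=1}^\infty{1\over2^mm^2}=w_1R\;.
\label{ver}
\eeq

{\it (iii) Other directions.} With
$K_0(k\rp)={1\over2}\int_0^\infty e^{-k^2t-\rp^2/4t}\,\dd t/t$,
Eq.~(\ref{modes}) becomes
\beq
G(\rp,z)=\int_0^\infty{\dd t\over4\pi t}\;p_t(z)\,e^{-\rp^2/4t}\;,\qquad
p_t(z)=\sum_n\phi_n(0)\phi_n(z)\,e^{-k_n^2t}\;.
\eeq
Here $p_t$ is the heat kernel of a one-dimensional diffusion, so it is
non-negative. Since $e^{-\rp^2/4t}=(e^{-r^2/4t})^{\cos^2b}$, H\"older's
inequality gives
\beq
G(\rp,z)\le G(0,z)^{\sin^2b}\;G(r,z)^{\cos^2b}\;.
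\eeq
We apply (\ref{ver}) to the first factor and (\ref{hor}) to the second.
The result is (\ref{green}).

{\it (iv) The value $w(0)=w_0$ cannot be lowered.} Take $D_z=\Dp=D_0$ for
$|z|<h$, surrounded by thin layers that each contribute $R_s$ to
$\int\dd z/D_z$. As their thickness goes to zero, the lowest mode becomes
$\cos k_0z$ with $k_0h\tan k_0h=h/(D_0R_s)$. When this ratio is small,
\beq
R\to R_s\;,\qquad k_0^2D_0hR_s\to1\;,\qquad 2D_0h\,\phi_0(0)^2\to1\;,
\eeq
so that $\phi_0(0)^2/k_0^2\to R/2$. At $z=0$ no term of (\ref{modes}) is
negative, and the lowest one alone gives $4\pi\rp^2G/R\to w_0$ at
$\rp=x_*/k_0$. The best constant valid for all latitudes therefore lies
between $0.48$ and $0.76$.

Ordinary halos are not far from this extreme case. For a uniform $D$ the
lowest mode gives $8w_0/\pi^2=0.39$ at $\rp\approx H$.

\section{Secondaries from the missing cosmic rays}

We now switch on the collisions. In the steady state the density of protons
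of energy $E$ obeys
\beq
-\partial_z(D_z\partial_zn)-\Dp\nabla_\parallel^2n=q-C+P\;.
\label{transport}
\eeq
Here $q$ describes the sources, $C\ge0$ is the rate of collisions with
$\chi$ per unit volume and energy, and $P\ge0$ is the rate at which
collisions of more energetic particles return protons at $E$. Winds and
losses on the gas are percent corrections at the knee, and we omit them.

We put no restriction on how $q$ and $C$ are distributed. In particular, a
small magnetic trap around a source affects the outside only through the
net number of protons that leave it. It enters (\ref{transport}) as a point
source with a point sink on top.

Let $n_0$ be the solution for the same sources without collisions. The
intensity missing at the Earth is
\beq
\Delta J={c\over4\pi}(n_0-n)={c\over4\pi}\int\dd^3x\;G\,(C-P)\;.
\label{deficit}
\eeq
What a telescope sees is a different integral of the same rate. Suppose
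that a collision gives on average $Y(E)$ secondaries of some type that
travel in straight lines. Their intensity, before absorption, is
\beq
I(\hat n)=\int\dd E\;Y(E)\,I_c(\hat n,E)\;,\qquad
I_c={1\over4\pi}\int_0^\infty\dd r\;C(r\hat n,E)\;.
\eeq
We drop $P$ in (\ref{deficit}), write $\dd^3x=r^2\dd r\,\dd\Omega$ and use
(\ref{green}). Denoting sky averages by brackets,
\beq
\Delta J(E)\le cR\,\langle w\,I_c\rangle
={2X(E)\over\mu}\,\langle w\,I_c\rangle\;.
\label{point}
\eeq
Multiplying by $\mu Y/2X$ and integrating over any range of energies we
obtain our main result,
\beq
\kappa\,\langle I\rangle\;\ge\;\langle w\,I\rangle\;\ge\;
\int\dd E\;{\mu\over2X(E)}\;Y(E)\,\Delta J(E)\;.
\label{floor}
\eeq
The cross section, the dark matter mass and density, the sources and the
halo size do not appear. By {\it (iv)}, the second inequality is approached
by a compact absorber with $P=0$ around a source in the plane. Such an
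absorber can remove any fraction of the flux of that source.

The bound is stronger if $C$ depends only on $z$, as for a uniform dark disc
or for many clumps spread evenly over the plane. The integral of $G$ over a
horizontal plane is $R_2/2\le R/2$, while
$I_c(b)+I_c(-b)=\int C\,\dd z/(4\pi|\sin b|)$. Eq.~(\ref{deficit}) then gives
\beq
{I(b)+I(-b)\over2}\ge{1\over|\sin b|}
\int\dd E\;{\mu\over2X}\;Y\,\Delta J\;,
\label{disc}
\eeq
with equality for a thin disc and $P=0$.

Could the knee be made by many soft collisions, each with a tiny yield? In
that case it is better to count energy. Assume that $D_z$ and $\Dp$ depend
on $E$ through a common overall factor, so that $G/R$ is independent of
$E$. Let $f(E)=E-E_0$ for $E_0<E<E_1$, and $f=0$ elsewhere. A collision
returns its leading nucleon, which we count as a proton, at an energy
$E'\le E$ (with $E'=0$ if there is none). Its contribution to
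$\int\dd E\,f\,(C-P)$ is at most $f(E)-f(E')$. This is at most $E-E'$ when
$E$ is inside the interval, and at most zero when it is outside. We
multiply (\ref{deficit}) by $f/(cR)$, integrate over $E$, and then use
(\ref{green}):
\beq
\langle w\,W\rangle\ge
\int_{E_0}^{E_1}\dd E\;{\mu\over2X}\,(E-E_0)\,\Delta J\;.
\label{energy}
\eeq
Here $W=\int_{E_0}^{E_1}\dd E\,I_c\,\overline{(E-E')}$ is the line-of-sight
intensity of the energy lost by the protons, and the bar is an average over
collisions. This holds for any inelasticity.

So far we have used only the transport model. To compare with data we need
$X$, $\Delta J$ and $Y$. Fits to AMS-02 with $\mu=2.3$ mg/cm$^2$ give
$X\approx0.7$ g/cm$^2$ at 1 TV, falling with a slope close to $1/3$
\cite{evoli}. Our benchmark continues this trend,
\beq
X=0.07\left({E\over{\rm PeV}}\right)^{-1/3}{\rm g/cm^2}\;,\qquad
{\mu\over2\kappa X}=0.0216\left({E\over{\rm PeV}}\right)^{1/3}.
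\label{bench}
\eeq
Any grammage accumulated inside the sources would lower the interstellar
$X$ and raise the bound. The estimate of \cite{mm} amounts to replacing
$\mu/2\kappa X$ by one. Since (\ref{floor}) can nearly be attained,
comparing that estimate with present limits would overstate the exclusion
by an order of magnitude.

We consider two deficits. The first is the one in \cite{mm}, with the
nucleons treated as protons and $E$ in GeV,
\beq
\Delta J_A=1.8\,(E^{-2.7}-10^{1.8}E^{-3})\;{\rm GeV^{-1}}\,\unit\;,
\qquad 10^6<E<10^8\;.
\eeq
The second attributes to collisions the softening factor in the LHAASO
proton fit \cite{lhaasop}. With $y=E/(3.3\;{\rm PeV})$,
\beq
E\,\Delta J_B=8.0\times10^{-12}\,y^{-1.51}
\left[1-\left(1+y^{1/0.27}\right)^{-0.267}\right]\unit\;.
\eeq
We have normalised that fit to a round
$2\times10^{-14}\;{\rm GeV^{-1}}\,\unit$ at 0.1 PeV, the level of the direct
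measurements \cite{dampe}. The LHAASO data end at 12.6 PeV. We call $B$ the
continuation to 100 PeV and $B'$ the measured part, $3.1$--$12.5$ PeV.

For the yields we assume that the broken proton fragments as in a $pp$
collision. The number of photons with a fraction of $E$ larger than $x$ is
then \cite{kelner}
\beq
N(x)=a\,\ln{1\over x}
\left[{1-x^\beta\over1+\xi\,x^\beta(1-x^\beta)}\right]^4 ,
\eeq
where, with $L=\ln(E/{\rm TeV})$,
\begin{align}
a&=1.30+0.14L+0.011L^2\;,\nonumber\\
1/\beta&=1.79+0.11L+0.008L^2\;,\\
1/\xi&=0.801+0.049L+0.014L^2\;.\nonumber
\end{align}
For each $\pi^0$ there are two charged pions, which give six neutrinos of
about half the photon energy. We thus take $3N(2x)$ neutrinos above $x$.
Table~1 lists these inputs, and we integrate them with Simpson's rule in
$\ln E$.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|ccccccc}
$E$ (PeV) & 1.56 & 3.13 & 6.25 & 12.5 & 25 & 50 & 100\\ \hline
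$E\Delta J_A$ & 6.67 & 4.74 & 2.13 & 0.824 & 0.296 & 0.101 & 0.034\\
$E\Delta J_B$ & 0.40 & 1.28 & 1.46 & 0.781 & 0.324 & 0.122 & 0.045\\ \hline
$Y_\nu$, $>0.5$ PeV & 0.001 & 0.059 & 0.385 & 1.26 & 2.96 & 5.67 & 9.52\\
$Y_\gamma$, $0.398$--$1$ PeV & 0.044 & 0.191 & 0.474 & 0.880 & 1.38 & 1.94 & 2.53\\
$Y_\gamma$, $>3.7$ PeV & 0 & 0 & 0.001 & 0.023 & 0.136 & 0.430 & 0.988
\end{tabular}
\end{center}
\caption{Missing fluxes, in $10^{-12}\;\unit$, and yields per collision.}
\end{table}

Photons are absorbed, with a mean free path that drops to about 7 kpc near
2 PeV \cite{vl}. We halve their flux, which covers collisions within about
5 kpc. Neutrinos need no such restriction. We use four observations, with
intensities in $\unit$.

{\it (i)} The IceCube cascade flux per flavour is
$1.66^{+0.25}_{-0.27}\times10^{-18}\,(E/100\;{\rm TeV})^{-2.53\pm0.07}$ per
GeV \cite{icecube}. The three flavours add up to $2.8\times10^{-14}$ above
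0.5 PeV. Allowing about two standard deviations we adopt $4\times10^{-14}$,
and we take this isotropic fit as a measure of the sky average.

{\it (ii)} Tibet AS$\gamma$ has 38 photon-like events between $0.398$ and
1 PeV in its whole field of view, after a cut that keeps 30\% of the photons
\cite{tibet}. The Poisson mean is below 50 at 95\% C.L. Before the cut
there are $8.6\times10^6$ showers at $|b|>20^\circ$, and the region
$|b|<10^\circ$ has $0.27$ times that exposure. Following \cite{nsv} we
normalise to the all-particle flux, for which we take $7\times10^{-10}$
above $0.398$ PeV \cite{allpart}. If every event is counted as signal, the
mean photon intensity is below
\beq
{50\times7\times10^{-10}\over0.3\times1.27\times8.6\times10^6}
\approx1.1\times10^{-14}\;.
\eeq

{\it (iii)} KASCADE limits the photon fraction above 3.7 PeV to
$1.1\times10^{-5}$ \cite{kascade}. For an all-particle flux of
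$1.3\times10^{-11}$ this gives $1.4\times10^{-16}$.

{\it (iv)} The LHAASO diffuse flux at $|b|<5^\circ$ in the inner Galaxy is
$1.00\times10^{-14}\,(E/50\;{\rm TeV})^{-2.99}$ per TeV, and it is lower in
the outer Galaxy \cite{lhaasod}. This gives $3.4\times10^{-15}$ between
$0.398$ and 1 PeV, which we round up to $4\times10^{-15}$. We compare it
with (\ref{disc}) at $b=5^\circ$, for a collision rate that decreases with
$|z|$ and is confined to $|z|<0.4$ kpc. Lower latitudes are then at least as
bright.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{ll|cc|ccc|c}
 & & & & \multicolumn{3}{c|}{minimum/allowed} & $X_c$\\
Data & Eq. & allowed & minimum ($A$) & $A$ & $B$ & $B'$ & (g/cm$^2$)\\ \hline
IceCube & (\ref{floor}) & $4\times10^{-14}$ & $1.5\times10^{-13}$
 & 3.7 & 3.7 & 0.8 & 0.10\\
Tibet & (\ref{floor}) & $1.1\times10^{-14}$ & $5.4\times10^{-14}$
 & 4.9 & 3.9 & 1.6 & 0.17\\
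KASCADE & (\ref{floor}) & $1.4\times10^{-16}$ & $3.0\times10^{-15}$
 & 22 & 25 & 0.9 & 0.46\\
LHAASO & (\ref{disc}) & $4\times10^{-15}$ & $4.7\times10^{-13}$
 & 120 & 93 & 38 & 4.0
\end{tabular}
\end{center}
\caption{Minimum and allowed intensities, in $\unit$, for the grammage
(\ref{bench}). For an arbitrary $X(E)$, deficit $A$ exceeds the allowed
value whenever $X(E)<X_c$ at all the energies in Table~1.}
\end{table}

The results are in Table~2. The first row applies to any distribution of
dark matter. It shows that collisions can supply at most about a quarter of
deficit $A$ or $B$, even if no other source contributes to the IceCube
flux. The next two rows refer to the northern sky. To evade them the
collisions would have to be hidden in the south or beyond the photon
horizon, where the first row still applies. The last row excludes the
uniform disc even if the grammage stays at its TeV value. It does so also
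for $B'$, which gives $X_c=1.4$ g/cm$^2$.

The first three rows are less robust than the last one. They depend on the
extrapolation (\ref{bench}), and they draw on energies above 12 PeV, where
the diffusive description is less secure. With $B'$ alone they are of order
one and exclude nothing.

All the ratios are also proportional to the yields, and a softer
fragmentation lowers them. For example, an $E^{-2}$ spectrum at the MILAGRO
level ($E^2\dd I/\dd E\approx5\times10^{-7}\;{\rm GeV}\,\unit$), as described
in \cite{mm}, has three times fewer photons in the Tibet band than our
$\int Y\Delta J_A\,\dd E$. The Tibet row then becomes inconclusive, while
the disc row stays above 15. A statement free of the yields follows from
(\ref{energy}). For deficit $A$, $E_0=1$ PeV and $E_1=100$ PeV it gives
\beq
\langle W\rangle\ge1.6\times10^{-6}\;{\rm GeV}\,\unit\;.
\eeq
This is forty times the energy flux in the IceCube fit above 0.5 PeV. A
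viable mechanism can put only a few percent of the lost energy into such
neutrinos.

Finally, Eq.~(\ref{point}) bounds the cross section itself. Let
$\Sigma=\int\rho_\chi\,\dd r$ be the dark matter column, and suppose that
the proton intensity nowhere exceeds $K$ times its unperturbed local value
$J_0$. Then $I_c\le KJ_0\,\Sigma\,\sigma/m_\chi$, and
\beq
{\sigma\over m_\chi}\ge{\mu\over2\kappa X}\;
{\Delta J/J_0\over K\,\langle\Sigma\rangle}\;.
\eeq
An isothermal halo with $\rho_\odot=0.4$ GeV/cm$^3$ at $r_\odot=8.2$ kpc has
$\langle\Sigma\rangle=\pi^2\rho_\odot r_\odot/4=2.5\times10^{22}$
GeV/cm$^2$. At 6.25 PeV deficit $A$ has $\Delta J/J_0=0.42$, so
$m_\chi=200$ GeV requires $\sigma\ge130\;{\rm barn}/K$. With a millibarn
cross section, $K$ times the enhancement of the column must reach $10^5$,
well above the density enhancement of order $10^2$ quoted in \cite{bmm}.
One might hope to reach such values next to the sources, but that case is
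covered by (\ref{floor}).

\section{Summary}

A knee made by collisions implies a minimum flux of secondaries. For steady
diffusion in any symmetric stratified halo with $\Dp\ge D_z$, we have proved
that the sky average of this flux is at least $\mu/(1.52\,X)$ times the
missing flux folded with the yield. The bound does not depend on the
interaction or on where the targets are, and its coefficient cannot be
raised above $\mu/(0.96\,X)$. It replaces the direct conversion of
\cite{mm} and covers the clumped and flattened distributions of \cite{bmm}.

With $pp$-like fragmentation and the usual decrease of the grammage, a
collisional knee extending to $10^8$ GeV exceeds the IceCube flux by a
factor of about four, and a uniform dark disc exceeds the LHAASO flux by
about a hundred. We have not excluded every collisional origin. One could
still have much softer or invisible final states, an irregular target
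together with a grammage well above (\ref{bench}), or transport that is far
from steady or stratified. A wide-field photon limit ten times below that
of Tibet would test an arbitrary nearby target using only the energies at
which the proton knee has been measured.

\end{document}
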